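\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\LV}{\operatorname{LinkVol}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\dfar}{d_{\mathrm{Farey}}}
\newcommand{\SL}{\mathrm{SL}}

\title[The Link Volume Is Computable]{Families of Dehn Fillings \\[5pt] and the Computability of the Link Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link volume of a closed orientable 3-manifold is computable, answering a question of Rieck and Yamashita. Given $M$, our algorithm lists finitely many branched covers $M\to S^3$, one of which realizes $\LV(M)$. The knot volume, the surgery volume and the topological volume are computable in the same sense.

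The proof rests on two results about Dehn filling, with no restriction on the number of boundary tori.
\begin{enumerate}
\item The integral surgeries on a $k$-component link that yield a given manifold form a computable finite union of cosets of subgroups of $\Z^k$.
\item One can decide whether a finite cover between manifolds with toral boundary extends, after filling, to a branched cover between two given closed manifolds.
\end{enumerate}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Every closed orientable 3-manifold $M$ covers $S^3$ with a hyperbolic link as branch set. Rieck and Yamashita~\cite{RY1} turned this fact into an invariant. Writing $M\stackrel{p}{\to}(S^3,L)$ for a cover of degree $p$ branched over $L$, they defined the \emph{link volume}
\[
\LV(M)=\inf\{\,p\Vol(S^3\setminus L)\mid M\stackrel{p}{\to}(S^3,L),\ L\text{ hyperbolic}\,\}.
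\]
They showed that the infimum is attained, and in~\cite{RY2} they showed that it is not bounded by any function of the hyperbolic volume of $M$. The first problem on their list~\cite[Section~4]{RY1} is to calculate the link volume, and they ask whether any algorithm does so. Our main result provides one.

\begin{thm}
\label{thm:main}
There is an algorithm that, given a closed connected orientable 3-manifold $M$, produces finitely many covers $M\stackrel{p_i}{\to}(S^3,L_i)$, with each $L_i$ hyperbolic, so that
\[
\LV(M)=\min_i\, p_i\Vol(S^3\setminus L_i).
\]
In particular, $\LV(M)$ can be computed to any prescribed precision.
\end{thm}

\begin{rmk}
The algorithm does not always single out the best cover on its list. That would require an exact comparison of hyperbolic volumes, for which we know no algorithm. We also give no bound on the running time.
\end{rmk}

Several relatives of the link volume have been studied. The \emph{knot volume} and its variants~\cite{RY1} are obtained by requiring that $L$ be a knot, that the cover be simple, or that its degree be bounded. The \emph{surgery volume}, proposed by Motegi (see~\cite[Section~3]{RY1}), is the least volume of a hyperbolic link in $S^3$ with a surgery yielding $M$. The \emph{topological volume} of Kegel, Ray, Spreer, Thompson and Tillmann~\cite{KRSTT} is the least volume of a hyperbolic link complement in $M$, the empty link being allowed.

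\begin{thm}
\label{thm:variants}
The conclusion of Theorem~\ref{thm:main} holds for the knot volume and its variants, for the surgery volume, and for the topological volume.
\end{thm}

Upper bounds for the link volume can be found by search. Lower bounds are another matter, because infinitely many links have volume below a given bound, and infinitely many can even share one exterior. Exact values were obtained for certain prism manifolds by Remigio-Ju\'arez and Rieck~\cite{RR}. In general, the Structure Theorem of~\cite{RY1} says that the covers with $p\Vol(S^3\setminus L)<V$ all arise by Dehn filling from finitely many unbranched covers $X\to E$. It does not say which manifolds arise from a given $X\to E$. We show that this can be decided.

\begin{thm}
\label{thm:cover}
There is an algorithm that, given a finite cover $X\to E$ of compact oriented 3-manifolds with toral boundary and closed oriented 3-manifolds $M$ and $N$, decides whether the cover extends by Dehn filling to a branched cover $M\to N$.
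\end{thm}

Since $E$ has finitely many covers of each degree, we get:

\begin{cor}
Given $M$, $E$ and $p$, one can decide whether $M$ is a $p$-fold cover of $S^3$ branched over some link with exterior $E$.
\end{cor}

Theorem~\ref{thm:cover} concerns two filling problems that share their unknowns, since each slope on $\partial E$ is used again on every torus above it. At one point the proof needs the covering map to be defined on all of $X$, and not just on $\partial X$. We do not know whether this is necessary.

\begin{que}
Does Theorem~\ref{thm:cover} have an analogue in which only a cover $\partial X\to\partial E$ is given, and one asks for corresponding fillings of $X$ and $E$ that yield $M$ and $N$?
\end{que}

\bigskip\noindent
To prove Theorem~\ref{thm:cover} we describe all the fillings of a manifold that yield a given closed manifold. Because unknowns are shared, the form of the description matters. Homology imposes polynomial conditions on the slopes, and integer polynomial equations are undecidable in general. The topological conditions, however, turn out to be linear.

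\begin{thm}
\label{thm:lattice}
Let $X$ be a compact oriented 3-manifold bounded by tori $T_1,\dots,T_k$, let $\mu_i,\lambda_i$ be any basis of $H_1(T_i)$, and let $M$ be a closed oriented 3-manifold. Then
\[
\{\,n\in\Z^k\mid X(\mu_1+n_1\lambda_1,\dots,\mu_k+n_k\lambda_k)\cong M\,\}
\]
is a finite union of cosets of subgroups of $\Z^k$, and these cosets can be computed.
\end{thm}

Theorem~\ref{thm:families} is the version for arbitrary slopes. It describes all cosmetic surgeries on any link in a closed manifold. It implies the $S^3$ Cosmetic Surgery Theorem of~\cite{RY2}, with a computable bound and with $S^3$ replaced by any closed manifold (Lemma~\ref{lem:depth}).

These results have several antecedents. Gordon~\cite{Gordon} showed that links in $S^3$ are determined by their complements up to finite ambiguity, apart from the effects of twisting along disks and annuli. Our induction follows the pattern of his work and of the tree of fillings in~\cite{RY2}: fill an exceptional slope, decompose, and repeat. Martelli, Petronio and Roukema~\cite{MPR} used such a recursion to list exceptional fillings in practice. For one boundary torus, Jaco and Sedgwick~\cite{JS} solved a number of decision problems about fillings. Whether some filling is $S^3$ is decidable by Matou\v sek, Sedgwick, Tancer and Wagner~\cite{MSTW}; see~\cite{Rec} for a recent bound on the running time.

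Sections~\ref{sec:background} and~\ref{sec:farey} contain preliminaries. In Section~\ref{sec:generic} we show that, outside three explicit situations, no sufficiently generic filling yields a given manifold. In Section~\ref{sec:families} we deduce Theorems~\ref{thm:lattice} and~\ref{thm:families}. In Section~\ref{sec:covers} we prove Theorem~\ref{thm:cover}. The main step there is to show that slopes far out in the Farey graph affect the filled manifolds only through their congruence classes. Section~\ref{sec:two} treats the analogous problem for the surgery volume. Theorems~\ref{thm:main} and~\ref{thm:variants} are proved in Section~\ref{sec:proof}.

\section{Background}
\label{sec:background}

\subsection{Notation}
A \emph{manifold} is a compact connected oriented 3-manifold whose boundary is a possibly empty union of tori. Algorithms receive manifolds as triangulations. We call the boundary tori \emph{cusps}, whether or not the manifold is hyperbolic. The symbol $\cong$ means that there is an orientation preserving homeomorphism. \emph{Lens spaces} include $S^3$ and $S^2\times S^1$, and $K$ denotes the orientable twisted $I$-bundle over the Klein bottle.

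A \emph{slope} on a torus $T$ is a primitive element of $H_1(T)$, up to sign. We write $\langle\,,\rangle$ for the intersection pairing and $\Delta$ for its absolute value. A \emph{multislope} $\alpha$ assigns a slope to each cusp of $X$, and $X(\alpha)$ is the filled manifold.

A finite cover of tori $\widetilde T\to T$ identifies $H_1(\widetilde T)$ with a subgroup of finite index in $H_1(T)$. Slopes on $\widetilde T$ and $T$ \emph{correspond} if they span the same line. For a finite cover $\phi:X\to E$ and a multislope $\alpha$ of $E$, we write $\phi^*\alpha$ for the corresponding multislope of $X$. The cover extends over the attached solid tori, branched at most along their cores, exactly when corresponding slopes are filled~\cite[Section~2]{RY1}.

\subsection{The JSJ decomposition}
The \emph{pieces} of an irreducible manifold are the components obtained by cutting along its JSJ tori. By geometrization each piece is hyperbolic or Seifert fibered. We use the following standard facts; see~\cite{Hatcher}.

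A Seifert manifold with nonempty boundary has a unique fibration up to isotopy, unless it is $D^2\times S^1$, $T^2\times I$ or $K$. The manifold $K$ has two, with different fiber slopes. A closed manifold has finitely many Seifert fibrations up to isomorphism, apart from those whose base is a sphere with at most two cone points, and the finitely many can be read off from the classification. Finally, suppose that $Y$ is glued from hyperbolic and Seifert manifolds with incompressible boundary, none of which is $T^2\times I$. Then $Y$ is irreducible, and its JSJ tori are the gluing tori across which no fibrations of the two sides match.

On a boundary torus of a Seifert piece other than $D^2\times S^1$ and $T^2\times I$, we call the fiber slopes \emph{distinguished}. On a boundary torus of a hyperbolic piece, a slope is \emph{distinguished} if at most one slope is strictly shorter in the Euclidean structure of the cusp. In each case there are finitely many distinguished slopes. For $K$ and for hyperbolic pieces there are at least two.

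\subsection{Hyperbolic Dehn surgery}
We need three results.
\begin{enumerate}
\item[(H1)] There are absolute constants $L_0$ and $c_0$ with the following property~\cite{HK,FPS}. Fill some cusps of a hyperbolic manifold along slopes of normalized lengths $L_i$, and let $L^{-2}=\sum L_i^{-2}$. If $L\ge L_0$ then the result is hyperbolic, and the cores of the solid tori are geodesics of total length at most $c_0/L^2$. (Normalized length is measured after scaling the cusp torus to have area one.)
\item[(H2)] Fix disjoint horospherical neighborhoods of the cusps of a hyperbolic manifold $E$. Filling one or more cusps along slopes of length at least $\ell>2\pi$ gives a hyperbolic manifold $E'$ with
\[
\big(1-(2\pi/\ell)^2\big)^{3/2}\Vol(E)\le \Vol(E')<\Vol(E).
\]
The first inequality is from~\cite{FKP}. The second, from~\cite{Thurston}, holds for every hyperbolic filling.
\item[(H3)] There is an absolute constant $\Lambda_0$ so that every hyperbolic manifold $W$ contains a possibly empty link of closed geodesics whose exterior has a triangulation with at most $\Lambda_0\Vol(W)$ tetrahedra. This is due to J\o rgensen and Thurston; see~\cite{KR}. The exterior of every sublink is hyperbolic~\cite{Kojima}.
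\end{enumerate}

\subsection{Algorithms}
One can compute the prime and JSJ decompositions of a manifold, decide which pieces are hyperbolic, and find the Seifert invariants and fiber slopes of the others. One can decide whether two closed manifolds are related by an orientation preserving homeomorphism. See~\cite{JT,Matveev,Kuperberg}. The hyperbolic structure of a hyperbolic manifold can be computed exactly, in terms of algebraic numbers~\cite{Manning,Kuperberg}. From it one obtains the cusp shapes, disjoint cusp neighborhoods, a positive lower bound for the lengths of closed geodesics (compare~\cite{HW}), and the volume to any precision.

\begin{lem}
\label{lem:b}
Given a closed manifold $M$, one can compute a number $b$ with the following properties.
\begin{enumerate}
\item The torsion subgroup of $H_1(M)$ has order at most $b$.
\item Every Seifert fibration of $M$ has Euler number at most $b$ in absolute value. Its cone points have order at most $b$, unless the base is a sphere with at most two cone points.
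\end{enumerate}
If $M$ is irreducible and not a torus bundle, then in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item Closed geodesics in hyperbolic pieces have length at least $1/b$, and cone points of Seifert pieces with boundary have order at most $b$.
\item Distinguished slopes from the two sides of a JSJ torus have $\Delta\le b$.
\item Fill each boundary torus of a Seifert piece along a slope that is distinguished on the other side and is not the fiber. Then the resulting fibration has Euler number at most $b$ in absolute value.
\end{enumerate}
\end{lem}

\begin{proof}
For a fibration over a sphere with Euler number $e\neq0$, the order of $H_1(M)$ is $|e|$ times the product of the orders of the cone points. So these Euler numbers are bounded by~(1). Everything else is a bound on a finite list of computable quantities.
\end{proof}

\section{Words and the Farey graph}
\label{sec:farey}

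The Farey graph of a torus $T$ has the slopes as vertices, and an edge joins $x$ to $y$ when $\Delta(x,y)=1$. Its path metric $\dfar$ is preserved by automorphisms of $H_1(T)$. On each torus we fix a basis $a=a_T$, $a'=a'_T$, and we set $\dep(x)=\dfar(a,x)$.

The Dehn twist about a slope $s$ acts on $H_1(T)$ by $D_s(x)=x+\langle s,x\rangle s$. An isomorphism $g$ satisfies $gD_sg^{-1}=D_{g(s)}^{\pm1}$.

\begin{dfn}
A \emph{word} on $T$ with parameter $t\in\Z^d$ is a product
\[
w(t)=D_{s_1}^{\ell_1(t)}\cdots D_{s_r}^{\ell_r(t)},
\]
where the $s_i$ are fixed slopes and the $\ell_i:\Z^d\to\Z$ are affine functions.
\end{dfn}

\begin{lem}
\label{lem:farey}
\begin{enumerate}
\item $\dfar(x,y)\le\Delta(x,y)$.
\item For a word as above, $\dfar(x,w(t)x)\le2\sum_i\dfar(x,s_i)$ for all $t$.
\item Let $u(n)=D_a^{n_1}D_{a'}^{n_2}D_a^{n_3}\cdots$, with $r$ factors. Every slope of depth at most $r$ equals $u(n)a$ or $u(n)a'$ for some $n\in\Z^r$.
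\item For a cover of tori of degree $d$, the correspondence of slopes is $d$-bilipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $x=1/0$. A fraction with denominator $q\ge1$ has a Farey neighbor with smaller nonnegative denominator. For (2), note that $D_s$ is an isometry fixing $s$, and use the triangle inequality. For (3), the neighbors of $a$ are the slopes $D_a^ma'$ and those of $a'$ are the slopes $D_{a'}^ma$. So we can follow a path from $a$ using one factor for each edge, and set the remaining exponents to zero.

For (4) (compare~\cite[Section~3]{RY2}), the primitive elements of $H_1(\widetilde T)$ corresponding to $x$ and $y$ are $kx$ and $ly$, where $k$ and $l$ divide $d$. Their intersection number on $\widetilde T$ is $kl\Delta(x,y)/d$. Thus, in either direction, adjacent slopes correspond to slopes with $\Delta\le d$. Now apply~(1).
\end{proof}

\begin{lem}
\label{lem:large}
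Let $r\ge1$, let $s_1,\dots,s_r$ be slopes with $s_i\ne s_{i+1}$, and let $w=D_{s_1}^{n_1}\cdots D_{s_r}^{n_r}$. Consider either of the quantities
\begin{enumerate}
\item $\Delta(s_0,ws_{r+1})$, where $s_0\ne s_1$ and $s_{r+1}\ne s_r$;
\item $|\operatorname{tr}(wg)|$, where $g\in\SL(H_1(T))$ and $g(s_1)\ne s_r$.
\end{enumerate}
Given $b$, one can compute $B$ so that the quantity exceeds $b$ whenever all $|n_i|>B$.
\end{lem}

\begin{proof}
Since $D_s^n(x)=x+n\langle s,x\rangle s$, each quantity is the absolute value of an integer polynomial of degree at most one in each $n_i$. Up to sign, the coefficient of $n_1\cdots n_r$ is $\prod_{i=0}^r\Delta(s_i,s_{i+1})$ in~(1) and $\Delta(s_r,gs_1)\prod_{i=1}^{r-1}\Delta(s_i,s_{i+1})$ in~(2). It is nonzero. If the absolute values of the other coefficients add up to $c$, the quantity is at least $|n_1\cdots n_r|(1-c/B)$.
\end{proof}

The next lemma is needed only for the surgery volume.

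\begin{lem}
\label{lem:axis}
Let $h\in\SL(H_1(T))$, $h\ne\pm1$, and suppose that $h$ moves each of $a$ and $x$ a distance at most $C$. Then $\dep(h^jx)\le2C+1$ for some $j\in\Z$. If $h$ has finite order we may take $j=0$.
\end{lem}

\begin{proof}
Consider the tree dual to the Farey tessellation, whose vertices are the Farey triangles. Choose triangles $v\ni x$ and $v_0\ni a$. Since Farey edges separate, a path from $x$ to $hx$ in the Farey graph meets every triangle on the segment $[v,hv]$ of the tree. So each of these triangles has a vertex within $C$ of $x$. The same holds for $a$ and $[v_0,hv_0]$.

If $h$ has finite order, it fixes exactly one point of the tree, a vertex or the midpoint of an edge. Both segments contain this point, so they share a triangle, and $\dep(x)\le 2C+1$. Otherwise $h$ translates along an axis. Then $[v,hv]$ contains a triangle $c$ on the axis, and $[v_0,hv_0]$ contains a fundamental domain of the axis, hence some $h^jc$. Both $a$ and $h^jx$ are within $C$ of a vertex of $h^jc$.
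\end{proof}

\section{Generic fillings}
\label{sec:generic}

Our induction mixes cusps on which any slope is allowed with cusps on which the slope depends on one integer.

\begin{dfn}
A \emph{marked manifold} is a manifold each of whose cusps is declared either \emph{free} or \emph{twisted}, with a basis $\mu_i,\lambda_i$ given on each twisted cusp $T_i$. A \emph{filling} of a marked manifold uses any slope on each free cusp, and a slope $\mu_i+n_i\lambda_i=D_{\lambda_i}^{\pm n_i}(\mu_i)$ on each twisted cusp. The filling is \emph{$B$-generic} if all $|n_i|>B$ and all slopes on free cusps have depth greater than $B$.
\end{dfn}

A twisted cusp $T_i$ in a Seifert piece is \emph{vertical}, for a given fibration, if $\lambda_i$ is the fiber slope.

\begin{dfn}
An irreducible marked manifold $X$ with at least one cusp is \emph{reduced} if none of the following holds.
\begin{enumerate}
\item[(R1)] $X$ is a solid torus, its cusp is twisted, and $\lambda_1$ bounds a disk.
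\item[(R2)] For some fibration of some Seifert piece of $X$, the piece contains a vertical cusp and a second cusp that is vertical or free.
\item[(R3)] $X$ is $T^2\times I$ and both cusps are free.
\end{enumerate}
\end{dfn}

These conditions can be read off from the JSJ decomposition. In (R2), note that every slope is the fiber of some fibration of $T^2\times I$.

\begin{prop}
\label{prop:generic}
Given a reduced marked manifold $X$ and a closed manifold $M$, one can compute $B$ so that no $B$-generic filling of $X$ is homeomorphic to $M$.
\end{prop}

\begin{proof}
Let $Y$ denote the filled manifold. We say that a quantity depending on the filling is \emph{large} if, given any bound, we can compute $B$ so that the quantity exceeds that bound on all $B$-generic fillings. It suffices to show that $Y$ violates one of the bounds that Lemma~\ref{lem:b} gives for $M$. By Lemma~\ref{lem:farey}(1), the slope on a free cusp has large intersection number with any fixed slope.

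\medskip\noindent
{\bf Assume that $X$ is $D^2\times S^1$ or $T^2\times I$.} Then $Y$ is a lens space, and we claim that $H_1(Y)$ is finite of large order. For the solid torus this order is the intersection number of the filling slope with the meridian, which is large because (R1) fails. For $T^2\times I$, the failure of (R2) and (R3) means that both cusps are twisted and that $\lambda_1\ne\lambda_2$. The order is $\Delta(\mu_1,D_{\lambda_1}^{\pm n_1}D_{\lambda_2}^{\pm n_2}\mu_2)$, which is large by Lemma~\ref{lem:large}.

\medskip
From now on $X$ is neither of these. If $X=K$, we choose a fibration for which its cusp is not vertical. Any other Seifert piece that contains a cusp has a unique fibration. Since (R2) fails, a piece with a vertical cusp has no other vertical cusp and no free cusp.

Filling a vertical cusp adds a regular fiber. We call a piece \emph{thin} if it has a vertical cusp and filling that cusp gives $T^2\times I$, $D^2\times S^1$ or $K$. Let $f$ be the fiber of a thin piece and let $n$ be the parameter of its vertical cusp. The filling with parameter $n$ is obtained from the filling with parameter $0$ by cutting along a boundary parallel torus and regluing by $D_f^{\pm n}$. Hence there are three types.
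\begin{enumerate}
\item[(a)] The piece becomes $T^2\times I$, and the identification of its two ends is a fixed one composed with $D_f^{\pm n}$.
\item[(b)] The piece becomes a solid torus with meridian $D_f^{\pm n}(m)$, for a fixed slope $m\ne f$.
\item[(c)] The piece becomes a fixed copy of $K$, attached through $D_f^{\pm n}$.
\end{enumerate}

The \emph{nodes} of $X$ are the pieces that are not thin, together with the copies of $K$ in~(c).

\medskip\noindent
{\bf Assume that there are no nodes.} If the pieces form a cycle, they all have type~(a) and $Y$ is a torus bundle. Fibers do not match across the JSJ tori of $X$, so the trace of the monodromy is large by Lemma~\ref{lem:large}(2). Hence the torsion of $H_1(Y)$ is large.

Otherwise the pieces form a chain. Each end of the chain is a piece of type~(b) or a twisted cusp that is not vertical. So $Y$ is a lens space, and the intersection number of its two meridians has the form in Lemma~\ref{lem:large}(1). Again the torsion of $H_1(Y)$ is large.

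\medskip
From now on there are nodes. Start at a boundary torus of a node, other than a vertical cusp, and pass through pieces of type~(a) as long as possible. If we arrive at a node, we have traversed an \emph{edge}. If we arrive at a cusp or at a piece of type~(b), we have traversed a \emph{tail}. Along an edge or a tail we identify all the tori, using the fillings with parameter~$0$.

The gluing map along an edge is then
\begin{equation}
\label{eq:edge}
D_{s_1}^{\pm n_1}\cdots D_{s_r}^{\pm n_r},\qquad r\ge0,
\end{equation}
where the $s_i$ are the fibers of the successive thin pieces, including those of type~(c) at the ends, and the $n_i$ are their parameters. Consecutive $s_i$ are distinct.

A tail attaches a solid torus to its node. If it ends at a free cusp, it involves no thin piece. Otherwise the meridian of the solid torus is
\begin{equation}
\label{eq:tail}
D_{s_1}^{\pm n_1}\cdots D_{s_r}^{\pm n_r}(s_{r+1}),\qquad r\ge1,
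\end{equation}
with consecutive $s_i$ distinct. Here $(s_r,s_{r+1})$ is $(f,m)$ if the tail ends at a piece of type~(b), and it is $(\lambda,\mu)$ if the tail ends at a twisted cusp with basis $\mu,\lambda$.

For a node $N$, let $N^+$ be $N$ with its tails and its vertical cusp, if any, filled.

Suppose that $N$ is hyperbolic. By Lemma~\ref{lem:large}, the meridian of each tail has large intersection number with some fixed slope, so its normalized length is large. By (H1), $N^+$ is hyperbolic, and each tail contributes a geodesic whose reciprocal length is large.

Suppose that $N$ is Seifert fibered. It has a fibration whose fiber differs from the slope $s_1$ in each of its tails of the form~\eqref{eq:tail}. Indeed, for a copy of $K$ coming from~(c) we use the fibration whose fiber is not $f$. In the other cases this holds because fibers do not match across JSJ tori and a vertical cusp is not a tail. By Lemma~\ref{lem:large} the fibration extends over $N^+$, and each tail contributes a cone point of large order. Let $O$ be the base of $N$ with the vertical cusp, if any, capped off. By the definition of thin pieces, either $O$ is closed, or $\chi(O)<0$, or $N=K$. This has two consequences. First, if $N^+$ has boundary, then either $N^+=N=K$ or the base of $N^+$ has negative Euler characteristic. Second, if $N$ has a tail, then the base of $N^+$ is not a sphere with at most two cone points.

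Thus either $Y$ is a single closed $N^+$, or $Y$ is glued along the edges from manifolds $N^+$ that have incompressible boundary and are not $T^2\times I$. In the latter case $Y$ is irreducible, and if it is not Seifert fibered then it is not a torus bundle. There are three cases.

\medskip\noindent
{\bf Case One: some node $N$ has a tail.} If $N$ is hyperbolic, then $N^+$ is a piece of $Y$ with a very short geodesic, against Lemma~\ref{lem:b}(3). If $N$ is Seifert fibered, then $N^+$ is a union of fibers in a Seifert piece of $Y$ with boundary, or in a fibration of $Y$ whose base is not a sphere with at most two cone points. It has a cone point of large order, against Lemma~\ref{lem:b}(3) or~(2).

\medskip\noindent
{\bf Case Two: there are no tails, and some edge has $r\ge1$.} As there are no tails, $N$ and $N^+$ have the same distinguished slopes for every node $N$. Let $w$ be the gluing map~\eqref{eq:edge} of the edge.

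We first check that the edge gives a JSJ torus of $Y$. Let $x$ and $y$ be fiber slopes of the nodes at its two ends, if both are Seifert fibered. In the sequence $x,s_1,\dots,s_r,y$, consecutive terms that come from different sides of a JSJ torus of $X$ are distinct. So the only possible coincidences are $x=s_1$ and $y=s_r$, at ends of type~(c). When one occurs, the corresponding twist does not affect $\Delta(x,wy)$ and we omit it. What remains is either large by Lemma~\ref{lem:large} or the intersection number of two distinct slopes. Hence no fibers match.

Now choose distinguished slopes $s_0\ne s_1$ and $s_{r+1}\ne s_r$ at the two ends. This is possible because hyperbolic nodes and copies of $K$ have at least two distinguished slopes, while the fiber of any other node differs from that of the adjacent thin piece. Then $\Delta(s_0,ws_{r+1})$ is large, against Lemma~\ref{lem:b}(4).

\medskip\noindent
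{\bf Case Three: there are no tails, and every edge has $r=0$.} Then there are no thin pieces and every cusp is vertical. So $Y$ has the same JSJ tori as $X$, with the same distinguished slopes. Let $N$ be a node containing a cusp, with parameter $n$. Fill each boundary torus of $N^+$ along a fixed slope that is distinguished on the other side and is not the fiber. The Euler number of the result is $e_0\pm n$, with $e_0$ independent of the filling. Its absolute value is large, against Lemma~\ref{lem:b}(5), or against Lemma~\ref{lem:b}(2) if $N^+$ is closed.
\end{proof}

\section{Families of fillings}
\label{sec:families}

Every slope on one component of the Hopf link is part of a surgery that yields $S^3$. The following definition allows for this phenomenon and for twisting, and the theorem after it says that nothing else occurs.

\begin{dfn}
\label{dfn:family}
Let $X$ be a manifold and $M$ a closed manifold. A \emph{family} for $(X,M)$ consists of a parameter space $\Z^d$, a collection of disjoint \emph{pairs} of cusps of $X$, and the following data:
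\begin{enumerate}
\item for each unpaired cusp $T$, a word $w_T(t)$ and a slope $m_T$;
\item for each pair $P=(T,T')$, a lens space $L_P$ and a map $h_P(t)=w_P(t)g_P$, where $g_P:H_1(T)\to H_1(T')$ is an isomorphism and $w_P$ is a word on $T'$;
\item a closed manifold $M_0$ whose connected sum with all the $L_P$ is $M$.
\end{enumerate}
We require that, for every $t\in\Z^d$, filling the unpaired cusps along the slopes $w_T(t)m_T$ gives the connected sum of $M_0$ with one copy of $T^2\times I$ for each pair $P$. That copy is bounded by the two cusps of $P$, and its product structure induces $h_P(t)$.

A multislope $\alpha$ is a \emph{member} of the family if, for some $t$, it equals $w_T(t)m_T$ on each unpaired cusp and fills the copy of $T^2\times I$ of each pair $P$ to give $L_P$.

If $X$ is marked, we also require that the twisted cusps be unpaired and that their slopes be $\mu_i+n_i(t)\lambda_i$, with $n_i$ affine in $t$.
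\end{dfn}

\begin{thm}
\label{thm:families}
Given a marked manifold $X$ and a closed manifold $M$, one can compute finitely many families whose members are exactly the fillings of $X$ that yield $M$.
\end{thm}

If all cusps are free, this describes all multislopes $\alpha$ with $X(\alpha)\cong M$. If all cusps are twisted, it is Theorem~\ref{thm:lattice}, since the image of an affine map $\Z^d\to\Z^k$ is a coset.

The proof uses a standard construction. Let $T$ be a cusp of $X$ and let $s_1,\dots,s_r,m$ be slopes on $T$. Fill $T$ along $m$, and take tori $T_1,\dots,T_r$ parallel to $T$, numbered towards the solid torus. Drill out a curve of slope $s_i$ from $T_i$. Make the new cusp twisted, with $\mu_i$ the meridian of the curve and $\lambda_i$ the framing given by $T_i$. With a suitable sign of $\lambda_i$, filling along $\mu_i+n_i\lambda_i$ amounts to cutting along $T_i$ and regluing by $D_{s_i}^{n_i}$. Thus filling all the new cusps gives $X$ filled along $D_{s_1}^{n_1}\cdots D_{s_r}^{n_r}(m)$, by a homeomorphism that is the identity on the other cusps. We call this \emph{expanding} the cusp $T$.

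\begin{proof}[Proof of Theorem~\ref{thm:families}]
We induct on the number of free cusps and, when that is fixed, on the number of twisted cusps. If there are no cusps, we only have to decide whether $X\cong M$. At each stage of the induction we treat prime manifolds first. A prime manifold with a cusp is irreducible, so it is covered by one of the next four cases.

\medskip\noindent
{\bf Assume that (R1) holds.} All fillings give $S^3$. They form a single family, which we keep if $M\cong S^3$.

\medskip\noindent
{\bf Assume that (R2) holds.} Let $T_i$ be the vertical cusp and $T$ the second cusp. They are joined by a vertical annulus. Twisting along it $n$ times is a homeomorphism of $X$ that sends $\mu_i$ to $\mu_i+n\lambda_i$, acts on $T$ as $D_f^{\pm n}$, where $f$ is the fiber, and is the identity on the other cusps. So the fillings that yield $M$ are the images under these homeomorphisms of those with $n_i=0$.

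By induction we have families for $X$ with $T_i$ filled along $\mu_i$. To each of them we add a parameter $n$, set $n_i=n$, and apply $D_f^{\pm n}$ on $T$. If $T$ is twisted, this adds $\pm n$ to its parameter. If $T$ is free and unpaired, it lengthens the word $w_T$. If $T$ belongs to a pair $P$, it composes $h_P$ on one side with a power of $D_f$, and the result still has the form required in Definition~\ref{dfn:family}.

\medskip\noindent
{\bf Assume that (R3) holds.} If $M$ is a lens space, take the family in which the two cusps form a pair $P$ and $L_P=M$. Otherwise no filling yields $M$.

\medskip\noindent
{\bf Assume that $X$ is reduced.} Let $B$ be an integer given by Proposition~\ref{prop:generic}. In a filling that yields $M$, either some $|n_i|\le B$, or some free cusp has a slope of depth at most $B$.

The first possibility gives finitely many choices of $i$ and $n_i$. For each we fill $T_i$ and apply the inductive hypothesis. For the second, Lemma~\ref{lem:farey}(3) shows that the slope is $u(n)a$ or $u(n)a'$ with $n\in\Z^B$. For each free cusp and each of these two forms we expand the cusp. The new marked manifold has fewer free cusps, so the inductive hypothesis applies. In each of its families $n$ is an affine function of $t$, so $u(n(t))$ is a word and we obtain a family for $X$.

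\medskip\noindent
{\bf Assume that $X$ is not prime.} Write $X=X_1\#\cdots\#X_q$ with each $X_j$ prime. No $X_j$ has more cusps of either kind than $X$, so the theorem is known for each $X_j$. By uniqueness of the prime decomposition, there are finitely many ways to write $M\cong M_1\#\cdots\#M_q$, where $S^3$ is allowed as a summand. A filling of $X$ yields $M$ exactly when, for one of these, it fills each $X_j$ to give $M_j$. We combine one family for each $(X_j,M_j)$, with independent parameters, in all possible ways.
\end{proof}

\begin{cor}
\label{cor:words}
Suppose that each cusp $T$ of a manifold $X$ is given a slope $\alpha_T(t)=w_T(t)m_T$, where the $w_T$ are words with a common parameter $t\in\Z^d$. Then for every closed manifold $M$, the set $\{t\mid X(\alpha(t))\cong M\}$ is a computable finite union of cosets.
\end{cor}

\begin{proof}
Expand every cusp and apply Theorem~\ref{thm:lattice}. The preimage of a coset under an affine map is a coset or is empty.
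\end{proof}

\begin{lem}
\label{lem:depth}
For each family one can compute $C$ so that the following holds for every member $\alpha$, with parameter $t$. If $T$ is unpaired then $\dep(\alpha_T)\le C$. If $P=(T,T')$ is a pair then
\[
\dfar(h_P(t)a_T,\,a_{T'})\le C\qquad\text{and}\qquad\dfar(h_P(t)\alpha_T,\,\alpha_{T'})\le C.
\]
In particular, the depths of $\alpha_T$ and $\alpha_{T'}$ differ by at most $2C$.
\end{lem}

\begin{proof}
The first two bounds follow from Lemma~\ref{lem:farey}(2). The number $\Delta(h_P(t)\alpha_T,\alpha_{T'})$ is determined by $H_1(L_P)$, so the third follows from Lemma~\ref{lem:farey}(1).
\end{proof}

When $M=S^3$, the cores attached to a pair form a Hopf link. The first assertion of the lemma then gives the $S^3$ Cosmetic Surgery Theorem of~\cite{RY2}.

\section{Fillings of a cover}
\label{sec:covers}

Two slopes on $T$ are \emph{congruent modulo $q$} if they have representatives that differ by an element of $qH_1(T)$. A set of slopes is \emph{admissible} if it is a union of congruence classes modulo some $q$, with finitely many slopes removed. We call the removed slopes \emph{excluded}.

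\begin{dfn}
A \emph{system} consists of finitely many \emph{variables} and finitely many \emph{equations}. A variable is an unknown slope in a given admissible set on a given torus. An equation consists of a manifold $Y$, a closed manifold $M$, and a finite cover from each cusp of $Y$ to the torus of one of the variables. It is satisfied if filling $Y$ along the corresponding slopes yields $M$.
\end{dfn}

For a given system, let $q$ be a common modulus of the admissible sets, let $p$ bound the degrees of the covers, and put $Q=q\cdot p!$. Let $F$ be the total number of excluded slopes.

\subsection{Solutions of bounded depth}

\begin{lem}
\label{lem:bounded}
There is an algorithm that, given a system and an integer $r$, either finds a solution or shows that there is no solution in which all variables have depth at most $r$.
\end{lem}

\begin{proof}
We decide whether there is a solution in which each variable has the form $u(n)a$ or $u(n)a'$ of Lemma~\ref{lem:farey}(3). Splitting into finitely many cases, we may fix which form is used for each variable, and we may fix all exponents modulo $Q$. After moving the fixed powers of the twists to the right, each variable has the form
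\[
D_{s_1}^{Qt_1}\cdots D_{s_r}^{Qt_r}(m),
\]
with fixed slopes $s_i$ and $m$ and with its own integer parameters $t_i$. This slope is congruent to $m$ modulo $q$. So we can discard the cases that violate a congruence condition.

Suppose that a cusp $\widetilde T$ covers the torus of this variable with degree $d\le p$. If $\tilde s=ks$ is the primitive element of $H_1(\widetilde T)$ corresponding to $s$, then $k$ divides $d$. The restriction of $D_s^{Q}$ to $H_1(\widetilde T)$ is $D_{\tilde s}^{\pm Qd/k^2}$, and the exponent is an integer. Hence the corresponding slope on $\widetilde T$ is also given by a word. By Corollary~\ref{cor:words}, each equation defines a computable finite union of cosets in the space of all the parameters.

The condition that a variable equals a given excluded slope $s$ also defines a finite union of cosets, since it says that the variable fills a solid torus with meridian $s$ to give $S^2\times S^1$. It remains to decide whether an explicit Boolean combination of cosets in a free abelian group is empty, and to find an element if it is not. This is a problem in Presburger arithmetic, which is decidable.
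\end{proof}

\subsection{Reducing the depth}
The following statement contains Theorem~\ref{thm:cover}.

\begin{thm}
\label{thm:cover2}
Let $\phi:X\to E$ be a finite cover, let $M$ and $N$ be closed manifolds, and let an admissible set be given on each cusp of $E$. One can decide whether there is a multislope $\alpha$ in these sets with $E(\alpha)\cong N$ and $X(\phi^*\alpha)\cong M$, and find one if there is.
\end{thm}

\begin{proof}
This is a system with two equations, and we take $p=\deg\phi$. By Lemma~\ref{lem:bounded} it suffices to compute $r$ so that, if there is a solution, then there is one of depth at most $r$.

Compute the families of Theorem~\ref{thm:families} for $(E,N)$ and for $(X,M)$, with all cusps free. There are finitely many, so we may fix one of each and consider a solution $\alpha$ such that $\alpha$ and $\phi^*\alpha$ are members of these two families.

Form a graph whose vertices are the cusps of $E$. Join two cusps if they are paired in the first family, or if they have lifts that are paired in the second. Call a cusp \emph{anchored} if it is unpaired or has an unpaired lift. By Lemmas~\ref{lem:depth} and~\ref{lem:farey}(4), the depth of $\alpha$ on an anchored cusp has a computable bound. By the same lemmas, the depth at one end of an edge of the graph is bounded by a computable function of the depth at the other end. So we have a computable bound on every component of the graph that contains an anchored cusp.

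Let $\mathcal P$ be the set of cusps in the remaining components. Then $\mathcal P$ is a union of pairs of the first family, and $\phi^{-1}(\mathcal P)$ is a union of pairs of the second. Fill all other cusps of $E$ and $X$ along $\alpha$ and $\phi^*\alpha$, and call the results $E'$ and $X'$. By Definition~\ref{dfn:family}, each of them is the connected sum of a closed manifold with copies of $T^2\times I$, one for each remaining pair. The cover $\phi$ extends to a map $X'\to E'$.

For each pair $P$ in $\mathcal P$, its copy of $T^2\times I$ contributes a summand $H_P\cong\Z^2$ to a direct sum decomposition of $H_1(E')$. We identify the first homology of both cusps of $P$ with $H_P$. Then $\alpha$ gives two slopes $x_P$ and $y_P$ in $H_P$.

\medskip\noindent
{\bf Claim.} Let $g\in\SL(H_P)$ be congruent to the identity modulo $Q$. Replacing $x_P$ and $y_P$ by $gx_P$ and $gy_P$ changes neither $E(\alpha)$ nor $X(\phi^*\alpha)$.

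\medskip\noindent
The map $g$ is induced by an orientation preserving homeomorphism of $T^2\times I$. So the lens space summand of $E(\alpha)$ coming from $P$ does not change.

Now let $\widetilde T,\widetilde T'$ be a pair of cusps of $X'$. They bound a copy of $T^2\times I$, whose first homology we call $\Lambda$. The homomorphism $\Lambda\to H_1(E')$ can be computed on either $\widetilde T$ or $\widetilde T'$. On each of them it is induced by a cover of tori, so it is injective with image of index at most $p$ in one of the summands $H_{P'}$. It follows that $\widetilde T$ and $\widetilde T'$ lie over the same pair $P'$. If $P'\ne P$, their slopes do not change. If $P'=P$, regard $\Lambda$ as a subgroup of $H_P$. The slope on each of $\widetilde T$ and $\widetilde T'$ is then the primitive element of $\Lambda$ on the line of $x_P$ or of $y_P$. Since $QH_P\subset\Lambda$, the map $g$ restricts to an element of $\SL(\Lambda)$. This one element carries both of the old slopes to the new ones. So this lens space summand of $X(\phi^*\alpha)$ does not change either, which proves the claim.

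\medskip
Let $T$ be the cusp of $P$ that carries $x_P$, and let $G\subset\SL(H_1(T))$ be the subgroup of elements congruent to the identity modulo $Q$. It has finitely many orbits on the slopes of $T$. In advance, we choose a representative of each orbit and an element $A\in G$ with $|\operatorname{tr}A|>2$.

Take $g_0\in G$ so that $g_0x_P$ is one of the representatives, and consider $g=A^jg_0$ for $0\le j\le F$. No nonzero power of $A$ fixes a slope, so each excluded slope rules out at most one value of $j$. Thus for some $j$ neither $gx_P$ nor $gy_P$ is excluded. Congruence classes modulo $q$ are preserved, so by the claim we have a new solution. The slope $gx_P$ belongs to a finite set chosen in advance. The new solution is a member of the same family for $(E,N)$, so Lemma~\ref{lem:depth} bounds the depth on the other cusp of $P$.

Doing this for each pair in $\mathcal P$ gives a solution whose depth has a computable bound.
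\end{proof}

\section{Two fillings of one manifold}
\label{sec:two}

For the surgery volume we must compare two fillings of the same manifold. There is no map between the filled manifolds, and Lemma~\ref{lem:axis} takes the place of the homological argument above.

\begin{prop}
\label{prop:two}
Let $\mathcal F$ be a set of cusps of a manifold $E$, with finitely many excluded slopes on each, and let $M$ and $N$ be closed manifolds. One can decide whether there are multislopes $\alpha$ and $\beta$ that agree on $\mathcal F$, avoid the excluded slopes, and satisfy $E(\alpha)\cong N$ and $E(\beta)\cong M$. If they exist, one can find them.
\end{prop}

\begin{proof}
This is a system with one variable for each cusp in $\mathcal F$ and two for each other cusp. Again it suffices to bound the depth of some solution. Fix a family for $(E,N)$, a family for $(E,M)$, and a solution $(\alpha,\beta)$ made of members of them.

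Form a graph on the variables, with an edge for each pair of either family. Call a variable anchored if it is unpaired in the family of an equation in which it occurs. Lemma~\ref{lem:depth} bounds the depth on each component that contains an anchored variable. On any other component we may change the slopes, keeping the parameters of both families fixed, provided that we preserve the lens space of each edge and avoid the excluded slopes. By Lemma~\ref{lem:depth}, it is enough to make the depth of one variable in the component bounded.

Each variable meets at most one edge from each family. So the component is a path or a cycle of even length. List its slopes in order as $x_1,\dots,x_k$, and use the maps $h_P(t)$ to regard them all as slopes on the torus $T$ of $x_1$.

\medskip\noindent
{\bf Assume that the component is a path.} Applying one element of $\SL(H_1(T))$ to all the $x_i$ preserves all the lens spaces. Choose $g_0$ with $g_0x_1=a_T$, and let $A$ be a fixed element with $|\operatorname{tr}A|>2$. As before, one of the elements $A^jg_0$ with $0\le j\le F$ avoids the excluded slopes, and it makes the depth of $x_1$ bounded.

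\medskip\noindent
{\bf Assume that the component is a cycle.} Going once around it gives an automorphism $h$ of $H_1(T)$, and the last edge is a condition on the slopes $x_k$ and $hx_1$. Each $h_P(t)$ reverses the boundary orientations and $k$ is even, so $h\in\SL(H_1(T))$. We may apply to all the $x_i$ any element of $\SL(H_1(T))$ that commutes with $h$. If $h=\pm1$ we proceed as for a path.

Otherwise, by Lemma~\ref{lem:depth}, $h$ moves both $a_T$ and $x_1$ by at most $kC$. If $h$ has finite order, Lemma~\ref{lem:axis} gives $\dep(x_1)\le2kC+1$. If $h$ has infinite order, it gives $j$ with $\dep(h^jx_1)\le2kC+1$. Each $x_i$ is either fixed by $h$, in which case it stays allowed, or has distinct images under all powers of $h$. So one of $h^j,\dots,h^{j+F}$ avoids the excluded slopes, and it sends $x_1$ to a slope of depth at most $(F+2)kC+1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:variants}}
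\label{sec:proof}

The \emph{branching data} of a cover $M\stackrel{p}{\to}(S^3,L)$ consist of $p$ and the unordered list, over the components of $L$, of the cycle types of their meridians. We prove Theorem~\ref{thm:main} in a more general form. Fix any decidable set of branching data, call a cover \emph{allowed} if $L$ is hyperbolic and its data lie in this set, and assume that $M$ has an allowed cover. We find a finite list of allowed covers on which the \emph{complexity} $p\Vol(S^3\setminus L)$ attains its infimum over all allowed covers. Composing with a reflection of $S^3$, we may assume that all covers preserve orientation.

For the link volume an allowed cover always exists, for example because the figure eight knot is universal~\cite{HLM}. The general form also shows that the theorem holds whether or not $L$ is permitted to have components over which there is no branching.

Let $\phi:X\to E$ be a cover of degree $p$ of a hyperbolic manifold, and let $\mathcal F$ be a proper subset of the cusps of $E$. A \emph{solution} for $(\phi,\mathcal F)$ is a multislope $\alpha$ of $E$ such that
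\begin{enumerate}
\item $E(\alpha)\cong S^3$ and $X(\phi^*\alpha)\cong M$;
\item the slopes on $\mathcal F$ have trivial monodromy;
\item $p$ and the cycle types of the other slopes form branching data in our set.
\end{enumerate}
A solution gives a cover $M\stackrel{p}{\to}(S^3,L)$, where $L$ consists of the cores attached outside $\mathcal F$. The exterior of $L$ is obtained from $E$ by filling $\mathcal F$. Adapting a term from~\cite{RY2}, we call the solution \emph{totally hyperbolic} if filling any subset of $\mathcal F$ along $\alpha$ gives a hyperbolic manifold.

\begin{lem}
\label{lem:minimize}
Given $(\phi,\mathcal F)$, one can compute a finite list of allowed covers so that the complexity of every totally hyperbolic solution is at least that of some cover on the list.
\end{lem}

\begin{proof}
The cycle type of the monodromy of a slope depends only on its congruence class modulo $p!$. So conditions (2) and (3) amount to finitely many choices of congruence classes on the cusps. By Theorem~\ref{thm:cover2}, we can therefore decide whether there is a solution avoiding any given finite sets of slopes.

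We induct on $|\mathcal F|$. If $\mathcal F$ is empty, all solutions have complexity $p\Vol(E)$. We list one if there is one.

Otherwise, fix disjoint cusp neighborhoods in $E$. For each $T\in\mathcal F$ compute a finite set $S_T$ that contains all slopes of length at most $7$. Decide whether some solution avoids all the sets $S_T$. If so, find one. By (H2) its link is hyperbolic, of volume $v<\Vol(E)$, and we add its cover to the list. Because the inequality is strict, approximating both volumes lets us find $\ell\ge7$ with
\[
\big(1-(2\pi/\ell)^2\big)^{3/2}\Vol(E)>v.
\]
Enlarge each $S_T$ so that it contains all slopes of length at most $\ell$. By (H2), every solution that avoids the enlarged sets has complexity greater than $pv$.

Whether or not a solution was found, it now remains to consider totally hyperbolic solutions with $\alpha_T\in S_T$ for some $T\in\mathcal F$. There are finitely many choices of $T$ and $\alpha_T$. We keep those for which $\alpha_T$ has trivial monodromy and filling $T$ along $\alpha_T$ gives a hyperbolic manifold. For each of them $\phi$ extends to an unbranched cover $\phi'$ of the filled manifold, and our solutions become totally hyperbolic solutions for $(\phi',\mathcal F\setminus\{T\})$. We add the lists given by the inductive hypothesis.
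\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate link diagrams and permutation representations of their groups until an allowed cover by $M$ appears. Let $V$ be an integer greater than its complexity. A cusped hyperbolic manifold has volume greater than $2$~\cite{CM}, so allowed covers of complexity less than $V$ have degree less than $V$.

List all hyperbolic manifolds $E$ that can be triangulated with at most $\Lambda_0V$ tetrahedra, with both orientations. For each, list all covers $\phi$ of degree less than $V$ and all proper subsets $\mathcal F$ of the cusps. Apply Lemma~\ref{lem:minimize} to each $(\phi,\mathcal F)$, and output the union of the resulting lists.

Let $M\stackrel{p}{\to}(S^3,L)$ be any allowed cover of complexity less than $V$. Drill from the exterior of $L$ the link of geodesics given by (H3), and let $\mathcal F$ be the set of new cusps. The resulting manifold $E$ is on our list, and so is the restriction $\phi$ of the cover. The meridians of $L$ and of the drilled geodesics form a solution for $(\phi,\mathcal F)$, which is totally hyperbolic by (H3). Hence some cover in the output has complexity at most $p\Vol(S^3\setminus L)$. Since every cover in the output is allowed, the least complexity in the output is the infimum.
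\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
The knot volume and its variants are defined by conditions on the branching data, so they are covered by the proof above. Allowed covers exist because every closed manifold is a simple $3$-fold cover branched over a hyperbolic knot; see~\cite[Section~1]{RY1}.

For the surgery volume, a hyperbolic link with a surgery yielding $M$ exists~\cite[Section~3]{RY1}, and a search finds one and gives an upper bound $V$. Define a solution for $(E,\mathcal F)$ to be two multislopes $\alpha$ and $\beta$ that agree on $\mathcal F$ and satisfy $E(\alpha)\cong S^3$ and $E(\beta)\cong M$. Its complexity is the volume of $E$ with $\mathcal F$ filled. The proofs of Lemma~\ref{lem:minimize} and Theorem~\ref{thm:main} now apply, with Proposition~\ref{prop:two} in place of Theorem~\ref{thm:cover2} and with no conditions on monodromy.

If $M$ is hyperbolic, its topological volume is $\Vol(M)$, since filling decreases volume. Otherwise, $M$ contains a hyperbolic knot~\cite{Myers}, and a search again gives an upper bound. Define a solution for $(E,\mathcal F)$ to be a multislope with $E(\alpha)\cong M$. The same proofs apply, using Theorem~\ref{thm:cover2} for the identity cover with $N=M$.
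\end{proof}

\end{document}
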